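# Order-Independent Updating with General Information

Claude

*Autonomous unpublished manuscript*

**Abstract:** A decision maker learns that the true distribution lies in a convex set, without knowing how this report was generated. Each $f$-divergence extends Bayes' rule to such *general information*, and the extensions disagree. We require that a report and an ordinary signal lead to the same belief in either order. Every $f$-divergence fails this requirement. Together with four axioms that relative entropy satisfies, it leaves exactly one rule, *Least-Surprise Updating*: apply Bayes' rule to the data-generating process that makes the report true and, in the leximin sense, most likely. No distance is assumed, but one is implied: the posterior minimizes the largest Bayes factor between two states. We also characterize this distance when several posteriors are allowed, and we identify the reports on which an $f$-divergence gives the order-independent answer.

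## 1 Introduction

Bayes' rule tells a decision maker (DM) what to believe after a signal whose likelihood she knows. Much of what she hears comes with no likelihood. A study puts an infection rate at 20%, a forecaster calls one scenario twice as probable as another, or an algorithm recommends an action. Each report says that the true distribution belongs to some set, and none reveals the data-generating process (DGP) behind it. How should Bayes' rule be extended to such reports?

Existing results suggest that there are either too many extensions or none. Dominiak, Kovach, and Tserenjigmid (2025), henceforth DKT, model a DM who adopts the distribution in the set that is closest to her prior. Every $f$-divergence passes their test for being Bayesian, so Bayesians with a common prior and common information can disagree. On the other side, Chambers and Hayashi (2010) ask that the selection of a belief from a set commute with Bayesian conditioning, and they prove that no selection rule does.

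To see what is at stake, consider a physician who regards three diagnoses as equally likely: bacterial infection, viral infection, and no infection. She receives two pieces of information.

- *A report:* 20% of patients like this one have an infection.
- *A signal:* a test is positive. This happens with probability $0.8$ under bacterial infection and $0.1$ otherwise.

If the report comes first, every $f$-divergence moves her belief to $(0.1,0.1,0.8)$. The test then raises the probability of bacterial infection to $8/17\approx0.47$. If the test comes first, her belief is $(0.8,0.1,0.1)$. The report now says that the distribution $\pi$ among patients who test positive satisfies $\pi_1+8\pi_2=2\pi_3$. Minimizing the Kullback–Leibler divergence on this set gives bacterial infection probability $0.66$ or $0.58$, depending on the direction of the divergence. The same facts lead the same physician to different conclusions.

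We show that there is exactly one way to remove this dependence while keeping the basic properties of divergence minimization. Among all DGPs under which the report would be true, the DM picks the one that makes the report most likely in the state where it is least likely. She breaks ties by the next lowest likelihood, and so on. She then applies Bayes' rule. We call this **Least-Surprise Updating**. In the example it gives $8/17$ in both orders.

The characterization uses four main axioms. The first two come from DKT: the DM accepts the report, and ruling out beliefs she did not choose changes nothing. The third says that her answer does not depend on how finely states are described. The fourth is **Order Independence**. Theorem 1 shows that these axioms make her a distance minimizer and determine the distance. She minimizes the largest change in the odds between two states, which is Hilbert's projective metric. A weak continuity axiom settles ties, and Theorem 2 concludes that **Least-Surprise Updating is the only rule satisfying the five axioms**.

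Order independence has a price. Any continuous rule that is Bayesian in the sense of DKT has order effects of nearly one half in probability (Proposition 3). Continuity can be recovered by letting the DM hold a set of posteriors. Theorem 3 shows that the solution is then unique again: she holds all minimizers of the same distance. Finally, Theorem 4 shows that, for reports inside the simplex, an $f$-divergence gives the order-independent answer at every prior if and only if the report is the core of a convex capacity.

Section 2 presents the model and Section 3 the characterization. Section 4 studies continuity, and Section 5 studies agreement. Section 6 discusses earlier work. All proofs are in Appendix A.

## 2 Model

### 2.1 Basic Setup

A *problem* consists of a finite set of states $S$, a full-support prior $\mu\in\Delta(S)$, and an **information constraint** $I\subseteq\Delta(S)$, which is nonempty, closed, and convex. An **updating rule** assigns a posterior $\mu_I\in\Delta(S)$ to every problem. As in DKT, the posterior can be read from the DM's subjective expected utility preferences, so we state the axioms directly on beliefs.

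Let $S_I$ be the set of states that have positive probability under some $\pi\in I$. Call $I$ *regular* if it contains a full-support distribution. By convexity, this is equivalent to $S_I=S$.

A *$\beta$-event* is a constraint $\{\pi\mid\pi(E)=\beta\}$, where $\emptyset\ne E\subsetneq S$. *Jeffrey's rule* (Jeffrey, 1965) responds to it with
$$\beta\,\mu(\cdot\mid E)+(1-\beta)\,\mu(\cdot\mid E^c).$$
DKT call a DM Bayesian if she follows this rule. A *Bayesian divergence*, or $f$-divergence, is
$$d_\mu(\pi)=\sum_s\mu_s\,\phi(\pi_s/\mu_s),$$
where $\phi$ is strictly convex and differentiable on $(0,\infty)$, $\phi(1)=0$, and $\phi(0)$ is defined as a limit. Relative entropy is the case $\phi(r)=r\log r$. Minimizing any Bayesian divergence yields Jeffrey's rule.

### 2.2 Signals

For $x\in\mathbb R^S_+$ with $\sum_sx_s\pi_s>0$, write
$$(x*\pi)_s=\frac{x_s\pi_s}{\sum_tx_t\pi_t}.$$
A **signal** is an observation with a known likelihood $L\in[0,1]^S$. It moves the belief $\mu$ to $L*\mu$. States with $L_s=0$ are then deleted, and we identify distributions on a subset of $S$ with distributions on $S$.

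Suppose $L$ is positive on $S_I$. The report that the distribution lies in $I$ implies that the distribution conditional on the signal lies in
$$L*I=\{L*\pi\mid\pi\in I\}.$$
This set is again closed and convex. Since $\pi\mapsto L*\pi$ is a bijection of $\Delta(S_I)$, the translation loses nothing.

### 2.3 Least-Surprise Updating

A DGP for a report is a vector $\ell\in[0,1]^S$, where $\ell_s$ is the probability that the report is issued in state $s$. The report is true under $\ell$ if the distribution of the state, given that the report was issued, lies in $I$. Collect these DGPs in the compact convex set
$$K(\mu,I)=\{\ell\in[0,1]^S\setminus\{0\}\mid \ell*\mu\in I\}\cup\{0\}.$$
The *leximin* order compares two vectors by their smallest coordinates, then by their second smallest, and so on.

**Definition 1 (Least-Surprise Updating).** The DM follows **Least-Surprise Updating** if $\mu_I=\ell^**\mu$, where $\ell^*$ is the leximin maximum of $K(\mu,I)$.

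This rule is inertial for the following distance. For nonzero $x\in\mathbb R_+^S$, let $\rho(x)=\max_sx_s/\min_sx_s\in[1,\infty]$.

**Definition 2 (Hilbert distance).** $H_\mu(\pi)=\log\rho(\pi/\mu)$.

Thus $H_\mu(\pi)$ is the logarithm of the largest factor by which the odds between two states change.

**Proposition 1.** *The leximin maximum $\ell^*$ exists, is unique, and has largest coordinate $1$. It is the only $x\in K(\mu,I)$ such that every other $y\in K(\mu,I)$ satisfies*
$$\min_{s\in D}y_s<\min_{s\in D}x_s,\qquad\text{where }D=\{s\mid x_s\ne y_s\}.\tag{1}$$
*If $I$ is regular, then $\ell^**\mu$ minimizes $H_\mu$ on $I$.*

### 2.4 Recommendations

Suppose an algorithm recommends one action over another, and let $a_s$ be the utility difference in state $s$. The constraint is $I_a=\{\pi\mid a\cdot\pi\ge0\}$. If $\mu\in I_a$, the DM keeps her prior. Otherwise her response has a closed form.

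**Proposition 2.** *Suppose $a\cdot\mu<0$ and $a_s>0$ for some $s$. Let $\kappa=(a^+\cdot\mu)/(a^-\cdot\mu)\in(0,1)$ be the ratio of expected gains to expected losses. The minimizers of $H_\mu$ on $I_a$ are the distributions $\ell*\mu$ with*
$$\ell_s=1\ \text{ if }a_s>0,\qquad \ell_s=\kappa\ \text{ if }a_s<0,\qquad \ell_s\in[\kappa,1]\ \text{ if }a_s=0.$$
*Least-Surprise Updating sets $\ell_s=1$ when $a_s=0$.*

The DM discounts, by one common factor, the states in which the recommendation is wrong. Taking $a=\mathbf 1_E-\beta$ gives Jeffrey's rule. For the physician who has seen the test, $a=(-1,-8,2)$ and $\kappa=1/8$, which gives $(8/17,1/17,8/17)$.

The formula is testable. The odds between two states that favor the recommended action do not move. At an interior solution, every Bayesian divergence instead shifts them toward the state with the larger gain.

## 3 Axiomatic Characterization

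The first two axioms restate conditions of DKT in terms of beliefs. The first combines their Compliance and Internal Consistency.

**Axiom 1 (Compliance).** $\mu_I\in I$.

**Axiom 2 (Informational Betweenness).** If $\mu_I\in J\subseteq I$, then $\mu_J=\mu_I$.

The next axiom compares two descriptions of one situation. An onto map $g:T\to S$ presents $T$ as a refinement of $S$. Write $g\pi$ for the marginal of $\pi\in\Delta(T)$ on $S$. In the finer language, a report $I\subseteq\Delta(S)$ reads $g^{-1}I=\{\pi\in\Delta(T)\mid g\pi\in I\}$.

**Axiom 3 (Description Invariance).** For every prior $\mu$ on $T$, $\;g(\mu_{g^{-1}I})=(g\mu)_I$.

If a report concerns only the diagnosis, the physician's posterior over diagnoses should not change when the state also records the patient's blood type.

The main axiom says that the DM may process a report before or after a signal.

**Axiom 4 (Order Independence).** For every signal $L$ that is positive on $S_I$,
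$$(L*\mu)_{L*I}=L*\mu_I.$$

A DM might try to avoid order effects by undoing past signals before she processes a report. Her conclusions would then depend on which past evidence she counts as part of her prior. Order Independence says that this accounting is irrelevant.

**Theorem 1.** *If an updating rule satisfies Axioms 1 through 4, then $\mu_I$ minimizes $H_\mu$ on $I$ for every regular $I$.*

For other constraints, Axiom 4 with $L=\mathbf 1_{S_I}$ says that the DM first conditions on $S_I$, after which the theorem applies.

The idea of the proof is as follows. Description Invariance and Betweenness imply that the DM rejects a belief whose likelihood ratio is a noisy version of one she has already rejected or chosen. What counts as noise depends on the prior, but by Order Independence her choice between two likelihood ratios does not. If she ever chose a wider spread over a narrower one, we could add a coin toss to the state space and find two likelihood ratios each of which she rejects in favor of the other.

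Theorem 1 leaves only ties unresolved. By Proposition 2, ties can arise when a report is silent about some states. The last axiom requires that learning that a state is negligible be close to learning that it is impossible, when the rest of the report concerns other states.

**Axiom 5 (Continuity at Events).** Let $S$ be the disjoint union of $E$, $\{s\}$, and $\{t\}$. Let $J\subseteq\Delta(E)$ be an information constraint, and let
$$I_\varepsilon=\operatorname{conv}\big(J\cup\{\varepsilon\delta_s+(1-\varepsilon)\delta_t\}\big).$$
Then $\mu_{I_\varepsilon}\to\mu_{I_0}$ as $\varepsilon\downarrow0$.

The report $I_\varepsilon$ says: "given $E$, the distribution lies in $J$; given $E^c$, state $s$ has probability $\varepsilon$."

**Theorem 2.** *An updating rule satisfies Axioms 1 through 5 if and only if it is **Least-Surprise Updating**.*

### 3.1 The Role of the Axioms

Every Bayesian divergence with $\phi(0)<\infty$, including relative entropy, satisfies all the axioms except Order Independence. Axiom 3 follows from Jensen's inequality and Axiom 5 from the maximum theorem. It is therefore Order Independence that turns a large class of rules into a single one.

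Axioms 1, 3, and 5 cannot be dropped either. A DM who ignores reports violates only Axiom 1. Maximizing $\prod_{s\in S_I}\ell_s$ on $K(\mu,I)$ violates only Axiom 3. The mirror image of Definition 1 violates only Axiom 5. That rule normalizes $\ell\ge1$ on $S_I$ and lexicographically minimizes the largest coordinates.

Axiom 4 cannot be extended to signals that rule out states in $S_I$. Take three equally likely states and $I=\{\pi\mid\pi_3=1/5\}$. For each pair of states, some $\pi\in I$ makes the two equally likely. A DM who first learned that the state lies in this pair would find the report consistent with her belief and would keep even odds. Order independence for all three pairs would then force $\mu_I=\mu\notin I$. So an impossibility like that of Chambers and Hayashi (2010) remains for conclusive signals, although Theorem 2 allows signals that are arbitrarily close to conclusive.

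Axiom 4 also says nothing about the order of two reports. Under Compliance, two conflicting reports cannot commute.

## 4 Continuity and Multiple Posteriors

In Proposition 2 the posterior jumps when some $a_s$ changes sign. The next result shows that a Bayesian DM can avoid such jumps only by accepting large order effects. Throughout this section $S$ is fixed, constraints are regular, and they converge in the Hausdorff metric.

**Proposition 3.** *Let $|S|\ge3$. Suppose an updating rule follows Jeffrey's rule on $\beta$-events and is continuous in $I$ at each prior. For every $\varepsilon>0$, there are a prior $\mu$, a $\beta$-event $I$, a strictly positive signal $L$, and an event $C$ such that*
$$\big|(L*\mu)_{L*I}(C)-(L*\mu_I)(C)\big|>\tfrac12-\varepsilon .$$

By the maximum theorem, this covers every Bayesian divergence. It also covers every Bayesian DM in DKT's model with a continuous distance, whether or not that distance is additively separable.

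The conflict disappears if an imprecise report may leave the DM with several posteriors, as in Gajdos et al. (2008). A **set-valued rule** assigns a nonempty convex set $\Gamma(\mu,I)\subseteq I$ to each prior and each regular $I$. Consider the following conditions.

(a) **Betweenness.** If $J\subseteq I$ and $\Gamma(\mu,I)\cap J\neq\emptyset$, then $\Gamma(\mu,J)=\Gamma(\mu,I)\cap J$.

(b) **Jeffrey's rule.** Let $I=\{\pi\mid\pi(E)\ge\beta\}$ with $0\le\beta<1$. Then $\Gamma(\mu,I)=\{\mu\}$ if $\mu\in I$. Otherwise its only element is the Jeffrey posterior for $\pi(E)=\beta$.

(c) **Order Independence.** $\Gamma(L*\mu,L*I)=L*\Gamma(\mu,I)$ for every strictly positive $L$.

(d) **Continuity.** If $I_n\to I$, $\pi_n\in\Gamma(\mu,I_n)$, and $\pi_n\to\pi$, then $\pi\in\Gamma(\mu,I)$.

**Theorem 3.** *A set-valued rule satisfies (a) through (d) if and only if $\Gamma(\mu,I)=\arg\min_{\pi\in I}H_\mu(\pi)$ for all $\mu$ and $I$.*

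This route to the Hilbert distance uses neither Description Invariance nor a variable state space.

It also identifies where a unique prior gives way to ambiguity. Suppose the DM is told, contrary to her prior, that $A$ is at least as likely as a disjoint event $B$. The states outside $A\cup B$ may be treated like $A$, like $B$, or in any intermediate way. Continuity requires her to keep all of these posteriors.

## 5 Bayesian Agreement

Theorem 2 restores agreement for convex constraints.

**Corollary 1.** *Two DMs who satisfy Axioms 1 through 5 and share a prior hold the same belief after the same report and the same finite list of strictly positive signals, in whatever order each receives them.*

We next ask when a Bayesian divergence happens to give this common answer. A *convex capacity* is a function $v:2^S\to[0,1]$ with $v(\emptyset)=0$, $v(S)=1$, and
$$v(E\cup F)+v(E\cap F)\ge v(E)+v(F).$$
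Its *core* is $\{\pi\mid\pi(E)\ge v(E)\text{ for all }E\}$.

**Theorem 4.** *Fix any Bayesian divergence $d$ and an information constraint $I\subseteq\operatorname{int}\Delta(S)$. The following are equivalent:*

*(i) for every prior $\mu$, the minimizer of $d_\mu$ on $I$ is the least-surprise posterior;*

*(ii) $I$ is the core of a convex capacity.*

Condition (ii) does not mention the divergence. On a given interior report, therefore, either all Bayesian divergences give the order-independent answer at all priors, or each one departs from it at some prior.

## 6 Related Literature

The framework and the problem of Bayesian disagreement are due to DKT. Zhao (2022) characterizes Kullback–Leibler updating for qualitative reports, and Ke, Wu, and Zhao (2024) study a rule for black-box recommendations. Damiano (2006) and Chambers and Hayashi (2010) prove impossibility results for selection from sets of beliefs. Order Independence adapts the latter's Bayesian consistency by giving the DM a prior and excluding conclusive signals. It is also the analog of external Bayesianity in opinion pooling (Genest, 1984). That entropy minimization and Bayes' rule need not commute is known; see Giffin and Caticha (2007).

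Shore and Johnson (1980), Csiszár (1991), and Trésor, van de Laar, and de Vries (2026) derive $f$-divergences or relative entropy from invariance and separability conditions. Description Invariance belongs to this tradition. The reweighting axiom of Trésor et al. concerns constraints on weighted totals and selects relative entropy. Order Independence reweights the prior together with the constraint and excludes relative entropy.

The distance $H$ is classical (Birkhoff, 1957). Chan and Darwiche (2005) propose it as a measure of belief change and show that Jeffrey's rule minimizes it. Its duality with the gain–loss ratio, which underlies Proposition 2, appears in Bernardo and Ledoit (2000). The closest antecedent of Theorem 1 is Wasserman (1992). He characterizes density-ratio neighborhoods of a prior, which are the balls of $H$, by invariance under Bayesian updating and marginalization. His primitive is a system of neighborhoods. Ours is a choice of posterior from convex sets, for which no ranking of beliefs is assumed to exist.

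Reports about the odds of two events give rise to the Judy Benjamin problem of van Fraassen (1981). There, Least-Surprise Updating coincides with the rule that van Fraassen, Hughes, and Harman (1986) call MUD, one of several rules compatible with their conditions. Axiom 5 adapts their requirement that extreme odds reduce to conditioning. Choosing a model by the likelihood of what was observed appears in Gilboa and Schmeidler (1993) and Schwartzstein and Sunderam (2021). Those criteria use the overall probability of the observation, whereas Definition 1 compares likelihoods state by state.

Two arguments in the appendix are borrowed. Step 1 in the proof of Theorem 1 follows the symmetry derivations of conditioning in Teller (1973) and van Fraassen (1989). The uniqueness argument in Proposition 1 is that for the nucleolus (Schmeidler, 1969). Finally, the link between convex capacities and common minimizers of all $f$-divergences is due to Huber and Strassen (1973), and Fujishige (1980) studies the corresponding lexicographic optimum. The implication from (ii) to (i) in Theorem 4 is a variant of their results. The converse is new in requiring only one, arbitrary, divergence.

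## A Proofs

### A.1 Proof of Proposition 1

Write $K=K(\mu,I)$. The order statistics of a vector are continuous, so maximizing them in turn on the compact set $K$ gives a leximin maximum $x$. The set $K$ has nonzero elements, and a nonzero element with largest coordinate below $1$ can be scaled up within $K$. Hence $\max_sx_s=1$.

Suppose (1) fails for some $y\ne x$ in $K$, and let $c=\min_Dx$. For each $s\in D$, the numbers $x_s$ and $y_s$ are distinct and at least $c$. So $(x+y)/2\in K$ exceeds $c$ everywhere on $D$ and equals $x$ elsewhere. It is leximin better than $x$, a contradiction. Thus every leximin maximum satisfies (1). Two distinct vectors cannot both satisfy (1), which gives uniqueness.

Let $I$ be regular. Each $\pi\in I$ equals $\ell*\mu$ for a unique $\ell\in K$ with largest coordinate $1$, and $H_\mu(\pi)=-\log\min_s\ell_s$. Since $\ell^*$ maximizes the smallest coordinate, $\ell^**\mu$ minimizes $H_\mu$. ∎

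### A.2 Proof of Proposition 2

Let $\ell\in K(\mu,I_a)$ and $m=\min_s\ell_s$. Then
$$0\le\sum_s\mu_s\ell_sa_s\le a^+\cdot\mu-m\,(a^-\cdot\mu),$$
so $m\le\kappa$. Equality holds exactly for the vectors listed in the proposition, and all of them belong to $K(\mu,I_a)$. Among them, the one with $\ell_s=1$ whenever $a_s=0$ is largest in every coordinate. ∎

### A.3 Proof of Theorem 1

A *proper average* is a weighted average with strictly positive weights.

**Step 1.** *Let $g:T\to S$ be onto, let $\mu'$ be a prior on $T$, and let $\mu=g\mu'$. Then*
$$\mu'_{g^{-1}I}(t)=\mu_I(g(t))\,\frac{\mu'_t}{\mu_{g(t)}}\qquad\text{for all }t\in T.$$

Fix $\mu$, $I$, and $s\in S$. For $w\in(0,1)$, split $s$ into two states with priors $w\mu_s$ and $(1-w)\mu_s$. Let $h(w)$ be the posterior of the first, given the refined version of $I$. Let $h(1)=\mu_I(s)$.

Now take any refinement $g$ with $g\mu'=\mu$ and any nonempty $A\subseteq g^{-1}(s)$. Let $w=\mu'(A)/\mu_s$. If $w<1$, then $g$ factors through the split just described, with $A$ mapped to the first state. So Axiom 3 implies that $A$ has posterior $h(w)$, and it implies this directly if $w=1$.

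Splitting $s$ into two or three states now gives $h(w+w')=h(w)+h(w')$ whenever $w+w'\le1$. Since $h\ge0$, it follows that $h(w)=w\,\mu_I(s)$.

**Step 2.** *A revealed relation on likelihood vectors.*

For nonzero $x,y\in\mathbb R_+^S$, write $x\trianglerighteq y$ if the posterior after the segment $[x*\mu,\,y*\mu]$ is $x*\mu$. Any two priors are related by a strictly positive signal $L$. The map $\pi\mapsto L*\pi$ sends segments onto segments, and $L*(x*\mu)=x*(L*\mu)$. By Axiom 4, the relation therefore does not depend on $\mu$. It has three further properties:

- $x\trianglerighteq x$, by Axiom 1.
- If $x\trianglerighteq y$ and $y\trianglerighteq x$, then $x$ and $y$ are proportional.
- If $\mu_I=x*\mu$ and $y*\mu\in I$, then $x\trianglerighteq y$, by Axioms 1 and 2.

**Step 3.** *Let $g:T\to S$ be onto, let $x\trianglerighteq y$ on $S$, and let $z\in\mathbb R_+^T$. If each $y_s$ is a proper average of $(z_t)_{t\in g^{-1}(s)}$, then $x\circ g\trianglerighteq z$.*

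Let $w_t$ be the weights in these averages. Take any prior $\mu$ on $S$, and set $\mu'_t=\mu_{g(t)}w_t$ and $I=[x*\mu,\,y*\mu]$. By Step 1, $\mu'_{g^{-1}I}=(x\circ g)*\mu'$. The marginal of $z*\mu'$ is $y*\mu$, so $z*\mu'\in g^{-1}I$. The last property in Step 2 gives the claim.

**Step 4.** *The posterior minimizes $H_\mu$.*

Let $I$ be regular and $\mu_I=y*\mu$. Suppose that $x*\mu\in I$ and $\rho(x)<\rho(y)$. Then $y\trianglerighteq x$. After rescaling $x$, we can choose $m$ and $M$ with
$$\min y<m<\min x\le\max x<M<\max y .$$
On $T=S\times\{0,1\}$, define
$$\hat y(s,i)=y_s,\qquad z(s,0)=m,\qquad z(s,1)=M.$$

Each $x_s$ is a proper average of $m$ and $M$. Step 3, applied to $y\trianglerighteq x$ and the projection onto $S$, gives $\hat y\trianglerighteq z$.

Each of $m$ and $M$ is a proper average of $(y_s)_{s\in S}$. Step 3, applied to $(m,M)\trianglerighteq(m,M)$ and the projection onto $\{0,1\}$, gives $z\trianglerighteq\hat y$.

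So $\hat y$ and $z$ are proportional. This is impossible, because $z$ depends on $i$ and $\hat y$ does not. ∎

### A.4 Proof of Theorem 2

**Sufficiency.** Assume Axioms 1 through 5. We use the relation $\trianglerighteq$ from A.3.

**Step 1.** *Let $x$ be a strictly positive vector on $E$, and let $t\notin E$. On $E\cup\{t\}$, we have $(x,\max x)\trianglerighteq(x,k)$ for every $k\ge0$.*

Apply Axiom 5 with the uniform prior on $E\cup\{s,t\}$ and $J=\{x/\sum_ex_e\}$. The members of $I_\varepsilon$ are proportional to the vectors $(cx,\,k\varepsilon,\,k(1-\varepsilon))$ with $c,k\ge0$.

For small $\varepsilon>0$, the least value of $\rho$ among these vectors is $(1-\varepsilon)/\varepsilon$. This is the ratio of coordinate $t$ to coordinate $s$, so $t$ is a largest coordinate of every minimizer. By Theorem 1, $\mu_{I_\varepsilon}(t)\ge\mu_{I_\varepsilon}(e)$ for all $e\in E$. By Axiom 5, the same holds at $\varepsilon=0$.

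By Axiom 4, we may delete $s$ from the problem with constraint $I_0$. The remaining constraint consists of the distributions proportional to $(cx,k)$ with $c,k\ge0$. The least value of $\rho$ is now $\rho(x)$, so Theorem 1 implies that the posterior has $c>0$ and $k\le c\max x$. Together with the previous inequality, this gives $k=c\max x$. The claim follows from Step 2 of A.3.

**Step 2.** *The posterior is $\ell^**\mu$.*

By Axiom 4 we may assume that $I$ is regular, since deleting the states outside $S_I$ only removes coordinates that vanish throughout $K(\mu,I)$. Write $\mu_I=y*\mu$ with $\max y=1$. By Theorem 1, $\min y=\min\ell^*>0$.

Suppose $y\ne\ell^*$. Let $D=\{s\mid y_s\ne\ell^*_s\}$ and $x=(y+\ell^*)/2$. Then $x\in K(\mu,I)$, so $y\trianglerighteq x$. We record three facts.

- $\min_Dy<\min_Dx$, by (1).
- $x_s<1$ for all $s\in D$, because $x_s$ is the mean of two distinct numbers that are at most $1$.
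- $y_s=1$ for some $s\notin D$. Otherwise $\max x<1$, and scaling $x$ up would raise its smallest coordinate above $\min\ell^*$.

Choose a proper average $m$ of $(y_s)_{s\in D}$ with $m<\min_Dx$. This is possible by the first fact. Let $T=(S\setminus D)\cup(D\times\{0,1\})$, let $g:T\to S$ be the projection, and let $\hat y=y\circ g$. Define
$$z=y\ \text{ on }S\setminus D,\qquad z=m\ \text{ on }D\times\{0\},\qquad z=1\ \text{ on }D\times\{1\}.$$

For $s\in D$, the number $x_s$ is a proper average of $m$ and $1$. For $s\notin D$, we have $x_s=z_s$. Step 3 of A.3 gives $\hat y\trianglerighteq z$.

Now merge $D\times\{0\}$ into one state and $D\times\{1\}$ into another. Let $k$ be the arithmetic mean of $y$ on $D$. By the third fact and Step 1,
$$(y_{S\setminus D},\,m,\,1)\trianglerighteq(y_{S\setminus D},\,m,\,k).$$
Step 3 of A.3 gives $z\trianglerighteq\hat y$.

So $z$ and $\hat y$ are proportional. But $\hat y$ is equal on the two copies of $D$ and $z$ is not. Hence $y=\ell^*$.

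**Necessity.** Consider Least-Surprise Updating. Axiom 1 holds by definition.

*Axiom 2.* If $\mu_I\in J\subseteq I$, then $\ell^*\in K(\mu,J)\subseteq K(\mu,I)$. So $\ell^*$ is also the leximin maximum of $K(\mu,J)$.

*Axiom 3.* Let $\mu'$ be a prior on $T$, let $\mu=g\mu'$, and let $x$ be the leximin maximum of $K(\mu,I)$. Then $x\circ g\in K(\mu',g^{-1}I)$, and it suffices to show that $x\circ g$ satisfies (1).

Take another element $z$ of this set. Let $D'=\{t\mid z_t\ne x_{g(t)}\}$ and $c=\min_{g(D')}x$. Suppose that $z\ge c$ on $D'$. Let $y_s$ be the $\mu'$-average of $z$ on $g^{-1}(s)$. Then $y\in K(\mu,I)$, $y=x$ outside $g(D')$, and $y\ge c$ on $g(D')$.

Pick $s\in g(D')$ with $x_s=c$. On $g^{-1}(s)$ we have $z\ge c$, with strict inequality somewhere, so $y_s>x_s$. Thus $D=\{s'\mid y_{s'}\ne x_{s'}\}$ contains $s$ and lies in $g(D')$. It follows that $\min_Dy\ge c=\min_Dx$, which contradicts (1) for $x$.

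*Axiom 4.* Let $\ell$ be a nonzero vector on the support of $L$, extended by zero. Since $L$ is positive on $S_I$, we have $\ell*(L*\mu)\in L*I$ if and only if $\ell*\mu\in I$. So $K(L*\mu,L*I)$ equals $K(\mu,I)$, apart from coordinates that vanish throughout. The same $\ell^*$ is chosen in both problems, and $\ell^**(L*\mu)=L*(\ell^**\mu)$.

*Axiom 5.* The set $K(\mu,I_\varepsilon)$ is the product of $K(\mu(\cdot\mid E),J)$ and a segment in the coordinates $s$ and $t$. The pair formed by the leximin maxima of the two factors satisfies (1), so it is the leximin maximum of the product. The first component does not depend on $\varepsilon$. For small $\varepsilon\ge0$, the second is
$$(\ell_s,\ell_t)=\Big(\frac{\varepsilon\mu_t}{(1-\varepsilon)\mu_s},\,1\Big),$$
which is continuous at $\varepsilon=0$. ∎

### A.5 Proof of Proposition 3

Partition $S$ into nonempty events $A$, $B$, and $C$. For small $\delta>0$, fix a full-support $\nu$ with $\nu(A)=\delta^2$ and $\nu(C)=\delta$. For $|\eta|<1$, let
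$$J_\eta=\{\pi\mid\pi(A)-\pi(B)+\eta\,\pi(C)=0\}.$$
These constraints are regular, and $J_\eta\to J_0$ as $\eta\to0$.

For $\eta\ne0$, let $L$ equal $|\eta|$ on $A\cup B$ and $1$ on $C$, and let $\mu$ be the prior with $L*\mu=\nu$. Set $E=A\cup C$ if $\eta>0$ and $E=A$ if $\eta<0$. The $\beta$-event $I=\{\pi\mid\pi(E)=1/2\}$ then satisfies $L*I=J_\eta$.

If the signal comes first, the final probability of $C$ is $\nu_{J_\eta}(C)$. By continuity, it tends to $\nu_{J_0}(C)$ from both sides.

If the report comes first, Jeffrey's rule implies that the final belief is the member of $J_\eta$ obtained from $\nu$ by rescaling $E$ and $E^c$. Its probability of $C$ tends to
$$\frac{\nu(C)}{2\nu(A)+\nu(C)}\quad\text{as }\eta\downarrow0,\qquad\qquad\frac{\nu(C)}{2\nu(B)+\nu(C)}\quad\text{as }\eta\uparrow0 .$$
For small $\delta$, these limits differ by more than $1-2\varepsilon$. One of them therefore differs from $\nu_{J_0}(C)$ by more than $1/2-\varepsilon$. Take $\eta$ close to zero with the corresponding sign. ∎

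### A.6 Proof of Theorem 3

**Sufficiency.** Fix $\mu$ and write $\Gamma(I)=\Gamma(\mu,I)$. For $a$ as in Proposition 2, let $P$, $N$, and $Z$ be the sets on which $a$ is positive, negative, and zero. Let $M_a$ be the set of minimizers of $H_\mu$ on $I_a$. For $P\subseteq A\subseteq P\cup Z$, let $w^A$ equal $1$ on $A$ and $\kappa$ elsewhere. By Proposition 2, $M_a$ is the convex hull of the points $w^A*\mu$.

**Step 1.** *If $Z=\emptyset$, then $\Gamma(I_a)=M_a$.*

Let $L$ be proportional to $|a|$. Then $L*I_a=\{\pi\mid\pi(P)\ge1/2\}$, and this set does not contain $L*\mu$. By (b) and (c), $\Gamma(I_a)$ is a single point. It is obtained from $\mu$ by rescaling $P$ and $N$, and it satisfies $a\cdot\pi=0$. This point is $w^P*\mu$.

**Step 2.** *$M_a\subseteq\Gamma(I_a)$.*

Fix $A$. Replace the zero entries of $a$ by $1/n$ on $A$ and by $-1/n$ off $A$. The resulting constraints converge to $I_a$, because $a\cdot\pi>0$ for some $\pi$. By Step 1, their posteriors converge to $w^A*\mu$. Condition (d) gives $w^A*\mu\in\Gamma(I_a)$, and $\Gamma(I_a)$ is convex.

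**Step 3.** *$\Gamma(I_a)\subseteq M_a$.*

Let $y*\mu\in I_a\setminus M_a$. We first find a set $A$ as above and states $s\in A$, $t\notin A$ with $\kappa y_s>y_t$. If this inequality holds for some $s\in P$ and $t\in N$, take $A=P$.

Suppose instead that $\kappa y_s\le y_t$ for all such pairs. Membership in $I_a$ says that $\kappa$ times a proper average of $y$ on $P$ is at least a proper average of $y$ on $N$. Hence $y=c$ on $P$ and $y=\kappa c$ on $N$, for some $c\ge0$. Since $y\neq0$ and $y*\mu\notin M_a$, some $r\in Z$ has $y_r>c$ or $y_r<\kappa c$. In the first case, take $A=P\cup\{r\}$, $s=r$, and $t\in N$. In the second, take $A=P$, $s\in P$, and $t=r$.

Now choose strictly positive probability vectors $p$ on $A$ and $q$ on $A^c$, concentrated enough on $s$ and $t$ that $\kappa\,p\cdot y>q\cdot y$. Define $b=\kappa p/\mu$ on $A$ and $b=-q/\mu$ on $A^c$. Then $y*\mu\in I_b$. The gain–loss ratio of $b$ is $\kappa$, so $\Gamma(I_b)=\{w^A*\mu\}$ by Step 1.

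The segment $J=[w^A*\mu,\,y*\mu]$ is regular and lies in both $I_a$ and $I_b$. By Step 2 and two applications of (a),
$$\Gamma(I_a)\cap J=\Gamma(J)=\{w^A*\mu\}.$$
So $y*\mu\notin\Gamma(I_a)$.

**Step 4.** *General constraints.*

By (b) with $\beta=0$, we have $\Gamma(\Delta(S))=\{\mu\}$. If $\mu\in I$, condition (a) gives $\Gamma(I)=\{\mu\}$, as required.

Otherwise, let $h=\min_IH_\mu\in(0,\infty)$. The set $\{\pi\mid H_\mu(\pi)<h\}$ is convex, is open in the affine hull of $\Delta(S)$, contains $\mu$, and is disjoint from $I$. By separation, there is $a$ with $a\cdot\pi<0$ on this set and $a\cdot\pi\ge0$ on $I$. Since $a\cdot\mu<0$ and $I$ is regular, $a$ has a positive entry.

Thus $I\subseteq I_a$ and $\min_{I_a}H_\mu=h$, so $\arg\min_IH_\mu=M_a\cap I$. This set is nonempty, and it equals $\Gamma(I)$ by Steps 2 and 3 and condition (a).

**Necessity.** The function $H_\mu:\Delta(S)\to[0,\infty]$ is continuous and has convex sublevel sets. Its minimizers therefore form a nonempty convex set, and (d) follows from the maximum theorem. Condition (a) holds for any minimization. Condition (b) follows from Proposition 2 with $a=\mathbf 1_E-\beta$ and from the fact that $H_\mu$ vanishes only at $\mu$. Condition (c) follows from $H_{L*\mu}(L*\pi)=H_\mu(\pi)$. ∎

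### A.7 Proof of Theorem 4

**Step 1.** *Whether $\nu\in I$ is the least-surprise posterior depends on $\mu$ only through the way $\nu/\mu$ orders the states.*

Let $x$ be $\nu/\mu$ scaled to have largest coordinate $1$, and call the sets on which $x$ takes a given value *levels*. The convex cone
$$U=\{u\in\mathbb R_+^S\setminus\{0\}\mid u*\nu\in I\}\cup\{0\}$$
does not depend on $\mu$, and $K(\mu,I)=\{xu\mid u\in U,\ xu\le1\}$, with coordinatewise products. Call $u\in U$ *improving* if $u\not\equiv1$, $u\le1$ on the top level, and $u\ge1$ on the lowest level where $u\not\equiv1$. This notion depends only on the ordering, so it suffices to show that $x=\ell^*$ if and only if no improving $u$ exists.

If $x\ne\ell^*$, then $\ell^*/x$ is improving, by (1). Conversely, let $u$ be improving. For small $\delta>0$, the vector $y=x(1+\delta(u-1))$ lies in $K(\mu,I)$ and satisfies $\min_Dy\ge\min_Dx$, where $D=\{s\mid u_s\neq1\}$. So $x$ violates (1).

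**Step 2.** *First-order conditions.*

Since $I$ lies in the interior of the simplex, $\nu\in I$ minimizes $d_\mu$ on $I$ if and only if it minimizes $\phi'(\nu/\mu)\cdot\pi$ over $\pi\in I$.

Moreover, for every $\nu\in I$ and $b\in\mathbb R^S$, there is a prior $\mu^b$ with $\phi'(\nu/\mu^b)=\lambda b+\eta$ for some $\lambda>0$ and $\eta\in\mathbb R$. Indeed, $\phi'$ is continuous and strictly increasing. For small $\lambda$, the numbers $r_s=(\phi')^{-1}(\lambda b_s+\eta)$ are defined for all
$$\eta\in[\phi'(1)-\lambda\max b,\ \phi'(1)-\lambda\min b].$$
The sum $\sum_s\nu_s/r_s$ is at least $1$ at the left endpoint and at most $1$ at the right endpoint. Choose $\eta$ at which it equals $1$, and set $\mu^b=\nu/r$. Note that $\nu/\mu^b$ orders the states as $b$ does.

**Step 3.** *(i) implies (ii).*

Let $v(E)=\min_{\pi\in I}\pi(E)$. Take any $a\in\mathbb R^S$, and let $\nu$ minimize $a\cdot\pi$ on $I$. By Step 2 and (i), $\nu$ is the least-surprise posterior for $\mu^a$. If $b$ orders the states as $a$ does, Step 1 implies that $\nu$ is also the least-surprise posterior for $\mu^b$. By (i) and Step 2, $\nu$ minimizes $b\cdot\pi$ on $I$.

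Let $E$ be an upper level set of $a$. Taking $b=\mathbf 1_E+\delta a$ and letting $\delta\downarrow0$ gives $\nu(E)=v(E)$.

Up to a constant, $a$ is a nonnegative combination of the indicators of its upper level sets. Hence every $\pi$ in the core of $v$ satisfies $a\cdot\pi\ge a\cdot\nu=\min_{\pi'\in I}a\cdot\pi'$. Since $a$ is arbitrary, the core is contained in $I$. The reverse inclusion holds by the definition of $v$. Finally, $a=\mathbf 1_E+\mathbf 1_F$ gives
$$v(E\cup F)+v(E\cap F)=\nu(E)+\nu(F)\ge v(E)+v(F).$$

**Step 4.** *(ii) implies (i).*

Let $I$ be the core of a convex capacity $v$. We use the following result of Shapley (1971): for every nested family of events, some element of the core agrees with $v$ on the whole family.

Let $\nu$ minimize $d_\mu$ on $I$. By Step 2 and Shapley's result, $\nu(E)=v(E)$ for each upper level set $E$ of $\nu/\mu$. So every $\pi\in I$ gives at least as much probability as $\nu$ to each upper level set, and at most as much to each lower level set.

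Suppose $u$ is improving, and let $c=\sum_su_s\nu_s$. The distribution $u*\nu\in I$ gives the top level at least as much probability as $\nu$ does. Since $u\le1$ there, $c\le1$.

Let $B$ be the union of the levels up to and including the lowest one where $u\not\equiv1$. Then
$$(u*\nu)(B)=\frac1c\sum_{s\in B}u_s\nu_s>\nu(B),$$
a contradiction. By Step 1, $\nu$ is the least-surprise posterior. ∎
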